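# Convergence Rates in Almost-Periodic Homogenization by Averaging over Almost Periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shen's theorems on convergence rates and uniform Hölder estimates for elliptic systems in divergence form with uniformly almost-periodic coefficients. The approximate correctors are estimated by the energy inequality and an average over finitely many almost periods. No regularity theory enters the $H^1$ rate, and no Green function or pointwise corrector bound is needed anywhere. The resulting rates are slightly stronger than the original ones.

## 1. Introduction and statement of main results

This paper concerns the elliptic operators
$$
\mathcal L_\varepsilon=-\operatorname{div}(A^\varepsilon\nabla),\qquad A^\varepsilon(x)=A(x/\varepsilon),\quad \varepsilon>0,
$$
acting on $\mathbb R^m$-valued functions in $\mathbb R^d$, $d\ge2$. The real matrix $A=(a_{ij}^{\alpha\beta})$ is a uniform limit of trigonometric polynomials, and for some $\mu>0$,
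$$
\mu|\xi|^2\le A(y)\xi\cdot\xi\le\mu^{-1}|\xi|^2\qquad\text{for }y\in\mathbb R^d,\ \xi\in\mathbb R^{d\times m}.\tag{1.1}
$$
These assumptions remain in force throughout. Let $\mathcal L_0=-\operatorname{div}(\widehat A\nabla)$ be the homogenized operator, whose definition is recalled in Section 2. For $\varepsilon\ge0$, let $u_\varepsilon\in H^1(\Omega;\mathbb R^m)$ solve
$$
\mathcal L_\varepsilon u_\varepsilon=F\ \text{ in }\Omega,\qquad u_\varepsilon=g\ \text{ on }\partial\Omega.\tag{1.2}
$$

The convergence of $u_\varepsilon$ to $u_0$ goes back to Kozlov [11] and to Papanicolaou and Varadhan [13]; see also [10]. Shen [15] quantified it by means of the functions
$$
\rho(R)=\sup_{y\in\mathbb R^d}\inf_{|z|\le R}\|A(\cdot+y)-A(\cdot+z)\|_{L^\infty},\qquad
\Theta_\sigma(T)=\inf_{0<R\le T}\Big\{\rho(R)+\Big(\frac RT\Big)^\sigma\Big\},
$$
both of which decrease to zero. His estimates involve the approximate correctors $\chi_T=(\chi_{T,j}^\beta)$, defined by
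$$
-\operatorname{div}\big(A\nabla(P_j^\beta+\chi_{T,j}^\beta)\big)+T^{-2}\chi_{T,j}^\beta=0\ \text{ in }\mathbb R^d,\qquad P_j^\beta(y)=y_je^\beta.\tag{1.3}
$$

The proof in [15] starts with uniform Hölder estimates and then constructs fundamental solutions and Green functions. These lead to pointwise bounds for $\chi_T$, for differences of its translates, and for dual correctors. The rates come last.

Later work also estimates the correctors at the microscopic scale, and relies on uniform regularity to do so. Armstrong and Shen [2] build on the bounds of [15], and Armstrong, Gloria and Kuusi [1] use the Lipschitz estimates of [2]. For coefficients that are almost-periodic in the sense of Weyl, Shen and Zhuge [16] combine large-scale Hölder estimates with a quantitative ergodic argument; see also Zhuge [18]. In the quasi-periodic case, Niu, Wang, Xu and Zhuge [12] start from uniform $W^{1,p}$ estimates. Under further hypotheses, [1, 12, 16] obtain bounded correctors, a question we do not address.

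We show that the three main theorems of [15] require no microscopic information about $\chi_T$. They are stated below with their original numbering.

**Theorem 1.1.** *Let $\Omega$ be a bounded $C^1$ domain, $p>d$ and $\sigma\in(0,1)$. There is a nondecreasing function $\eta:(0,1]\to[0,\infty)$, depending only on $A$ and $\sigma$, with $\eta(0+)=0$ and the following property. If $u_0\in W^{2,p}(\Omega)$, $0<\varepsilon<1$ and $T=\varepsilon^{-1}$, then*
$$
\|u_\varepsilon-u_0\|_{C^\sigma(\overline\Omega)}+\|u_\varepsilon-u_0-\varepsilon\chi_T(x/\varepsilon)\nabla u_0\|_{H^1(\Omega)}\le C\,\eta(\varepsilon)\|u_0\|_{W^{2,p}(\Omega)},
$$
*where $C$ depends only on $A$, $\Omega$, $p$ and $\sigma$.*

**Theorem 1.2.** *In the setting of Theorem 1.1, put $J(T)=\int_{T/2}^\infty[\Theta_1(r)]^2\,\frac{dr}r$. Then*
$$
\|u_\varepsilon-u_0\|_{L^2(\Omega)}\le C\big\{J(T)+[\Theta_1(T)]^\sigma\big\}\|u_0\|_{W^{2,p}(\Omega)},\tag{1.4}
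$$
$$
\|u_\varepsilon-u_0-\varepsilon\chi_T(x/\varepsilon)\nabla u_0\|_{H^1(\Omega)}\le C\big\{J(T)+[\Theta_1(T)]^{1/2}\big\}\|u_0\|_{W^{2,p}(\Omega)}.\tag{1.5}
$$
*Estimate (1.5) holds in every bounded Lipschitz domain.*

**Remark 1.3.** In [15] the domain is $C^{1,\alpha}$, the integral contains $\Theta_\sigma$ in place of $\Theta_1^2$, and the exponent in (1.5) is $\sigma/2$. Since $\Theta_1\le\Theta_\sigma$ and $\Theta_1\le2\|A\|_{L^\infty}$, the statements above imply the original ones.

**Theorem 1.4.** *Let $\Omega$ be a bounded $C^1$ domain of diameter $r_0$, and write $\Omega(x,r)=\Omega\cap B(x,r)$. Suppose that $u_\varepsilon\in H^1(\Omega;\mathbb R^m)$ satisfies $\mathcal L_\varepsilon u_\varepsilon=F+\operatorname{div}f$ in $\Omega$ and $u_\varepsilon=g$ on $\partial\Omega$. Then, for $\varepsilon>0$ and $\sigma\in(0,1)$,*
$$
\begin{aligned}
\|u_\varepsilon\|_{C^\sigma(\overline\Omega)}\le C\Big\{\|g\|_{C^\sigma(\partial\Omega)}
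&+\sup_{x\in\Omega,\ 0<r<r_0}\frac{r^{2-\sigma}}{|\Omega(x,r)|}\int_{\Omega(x,r)}|F|\\
&+\sup_{x\in\Omega,\ 0<r<r_0}r^{1-\sigma}\Big(\frac1{|\Omega(x,r)|}\int_{\Omega(x,r)}|f|^2\Big)^{1/2}\Big\},
\end{aligned}\tag{1.6}
$$
*where $C$ depends only on $A$, $\Omega$ and $\sigma$.*

The main idea is to treat $\delta=2\Theta_1(T)$ as if it were the period of $A^\varepsilon$. The energy inequality controls $\phi=\varepsilon\chi_T(\cdot/\varepsilon)$ on unit balls. It also shows that translation by an almost period changes $\phi$ by only $O(\delta)$ in $H^1$. Every ball of radius $\delta$ contains such an almost period. We average about $\delta^{-d}$ translates of $\phi$, which spreads its energy evenly over the balls of radius $\delta$. The average obeys the same bounds as a $\delta$-periodic corrector, and it is still within $O(\delta)$ of $\phi$.

Sections 2–4 carry this out and prove (1.5). Section 5 deduces a single Morrey estimate, valid in the interior and at the boundary, which completes the proof of Theorems 1.1 and 1.2. Section 6 is needed only for Theorem 1.4.

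Averages of translates are classical in the theory of almost-periodic functions, but their use in Theorem 3.1 appears to be new. The remaining ingredients are adapted from earlier work, and we include their proofs.

- Lemmas 2.1 and 2.2 are essentially contained in [14] and [15, Section 5], and the bound (3.4) for $\phi$ is in [16, Section 4].
- The fields $S$ and $E$ in Section 3 are those of Gloria and Otto [8], and are closely related to the dual correctors of [15].
- The quadratic error in Lemma 3.3 is familiar from stochastic homogenization [7].
- Lemma 5.1 uses the compactness method of Avellaneda and Lin [4] and Tartar's oscillating test functions. Regularity is deduced from convergence rates in [2, 3, 18].
- Duality arguments for $L^2$ rates appear in [9, 16, 17]. The use of a harmonic extension in Section 6 follows [15].

We sum over repeated indices and write
$$
[h]_{x,r}=\Big(\frac1{|B(x,r)|}\int_{B(x,r)}|h|^2\Big)^{1/2},\qquad D_\tau h=h(\cdot+\tau)-h.
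$$
Also, $d_\Omega(x)=\operatorname{dist}(x,\partial\Omega)$ and $\Omega_t=\{x\in\Omega:d_\Omega(x)<t\}$. Constants $C$ and $c$ may depend on $A$, $\Omega$ and the exponents in use, but not on $\varepsilon$ or $T$. The adjoint matrix $A^*$ satisfies the same hypotheses as $A$, with the same $\rho$.

## 2. Construction of approximate correctors

This section constructs $\chi_T$ and relates it to $\widehat A$. We use the uniformly local spaces $L^2_{\rm ul}$ and $H^1_{\rm ul}$, with norms
$$
\|h\|_{L^2_{\rm ul}}=\sup_{x\in\mathbb R^d}[h]_{x,1},\qquad \|h\|_{H^1_{\rm ul}}=\|h\|_{L^2_{\rm ul}}+\|\nabla h\|_{L^2_{\rm ul}}.
$$

**Lemma 2.1.** *Let $a$ be a bounded measurable matrix satisfying (1.1), and let $f,g\in L^2_{\rm ul}$. The equation $u-\operatorname{div}(a\nabla u)=f+\operatorname{div}g$ has a unique solution in $H^1_{\rm ul}$. For all $\tau\in\mathbb R^d$,*
$$
\|u\|_{H^1_{\rm ul}}\le C\|(f,g)\|_{L^2_{\rm ul}},\qquad
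\|D_\tau u\|_{H^1_{\rm ul}}\le C\|D_\tau(f,g)\|_{L^2_{\rm ul}}+C\|D_\tau a\|_{L^\infty}\|(f,g)\|_{L^2_{\rm ul}},
$$
*where $C$ depends only on $d$, $m$, $\mu$ and $\|a\|_{L^\infty}$.*

*Proof.* Let $W(x)=e^{-\gamma|x-x_0|}$. Since $|\nabla W|\le\gamma W$, the form
$$
(u,v)\mapsto\int a\nabla u\cdot\nabla(Wv)+Wu\cdot v
$$
is bounded and coercive on $H^1(\mathbb R^d,W\,dx)$ if $\gamma>0$ is small. Compactly supported functions are dense in this space. The Lax–Milgram theorem therefore gives exactly one distributional solution in it, and
$$
\int W(|u|^2+|\nabla u|^2)\le C\int W(|f|^2+|g|^2)\le C\|(f,g)\|^2_{L^2_{\rm ul}}.
$$
As a set, the space contains $H^1_{\rm ul}$ and does not depend on $x_0$. Varying $x_0$ proves existence, uniqueness and the first estimate. The second follows from the first, because $D_\tau u$ solves the same equation with data $D_\tau f$ and $D_\tau g+(D_\tau a)\nabla u(\cdot+\tau)$. ∎

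We suppress Greek indices, so that $a_{ij}$ and $\chi_{T,j}$ are $m\times m$ matrices. For $T=\varepsilon^{-1}$ and $\phi_j=\varepsilon\chi_{T,j}(\cdot/\varepsilon)$, equation (1.3) becomes
$$
\phi_j=\partial_iQ_{ij},\qquad Q_{ij}=a^\varepsilon_{ij}+a^\varepsilon_{ik}\partial_k\phi_j.\tag{2.1}
$$
Lemma 2.1 defines $\phi$, and hence $\chi_T$. It gives
$$
\|\phi\|_{H^1_{\rm ul}}+\|Q\|_{L^2_{\rm ul}}\le C,\qquad
\|D_\tau\phi\|_{H^1_{\rm ul}}+\|D_\tau Q\|_{L^2_{\rm ul}}\le C\|D_\tau A^\varepsilon\|_{L^\infty}.\tag{2.2}
$$

Let $\langle h\rangle$ be the limit, when it exists, of the average of $h$ over $B(0,L)$ as $L\to\infty$. If $|h|$ and $|\operatorname{div}h|$ have uniformly bounded integrals over unit balls, then
$$
\langle\operatorname{div}h\rangle=0.\tag{2.3}
$$
Indeed, a cut-off between $B(0,L)$ and $B(0,L+1)$ shows that $\int_{B(0,L)}\operatorname{div}h=O(L^{d-1})$.

We recall the definition of $\widehat A$ from [10]. The Besicovitch space $B^2$ is the completion of the trigonometric polynomials for the inner product $\langle f\cdot g\rangle$. Let $V\subset B^2$ be the closure of the gradients of $\mathbb R^m$-valued trigonometric polynomials. For $\xi\in\mathbb R^{d\times m}$, the Lax–Milgram theorem gives a unique $\psi\in V$ such that
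$$
\langle A(\xi+\psi)\cdot h\rangle=0\quad\text{for all }h\in V.\tag{2.4}
$$
One sets $\widehat A\xi=\langle A(\xi+\psi)\rangle$. Taking $h=\psi$ shows that $\widehat A\xi\cdot\xi\ge\mu|\xi|^2$.

When $\xi$ is fixed, we write $\chi_T$ also for $\chi_{T,j}^\beta\xi_j^\beta$. Let $X$ be the closure of the trigonometric polynomials in $H^1_{\rm ul}$. If $v\in X$, then $v\in B^2$ and $\nabla v\in V$.

**Lemma 2.2.** *We have $\chi_T\in X$, and*
$$
\langle A(\xi+\nabla\chi_T)\cdot\nabla v\rangle+T^{-2}\langle\chi_T\cdot v\rangle=0\quad\text{for all }v\in X.\tag{2.5}
$$
*Moreover, if $\widehat A_T\xi=\langle A(\xi+\nabla\chi_T)\rangle$, then $\kappa(T):=|\widehat A_T-\widehat A|\to0$ as $T\to\infty$.*

*Proof.* By Bohr's theorem, a bounded continuous function is a uniform limit of trigonometric polynomials if and only if its modulus $\rho$ tends to zero. By (2.2), this applies to $\phi*\varphi_t$, where $\varphi_t$ is a standard mollifier. Convolving the approximating polynomials with $\varphi_t$ shows that $\phi*\varphi_t*\varphi_t\in X$. These functions converge to $\phi$ in $H^1_{\rm ul}$ as $t\to0$, by (2.2) and the uniform continuity of $A$. Thus $\phi$ and $\chi_T$ belong to $X$. Identity (2.5) is (2.3) for the vector field $v\cdot A(\xi+\nabla\chi_T)$.

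Now let $v$ be a trigonometric polynomial and $z=\chi_T-v$. By (2.4) and (2.5),
$$
\langle A\nabla z\cdot\nabla z\rangle+T^{-2}\langle|z|^2\rangle=\langle A(\psi-\nabla v)\cdot\nabla z\rangle-T^{-2}\langle v\cdot z\rangle.
$$
Hence $\|\nabla\chi_T-\psi\|_{B^2}\le C\|\psi-\nabla v\|_{B^2}+CT^{-1}\|v\|_{B^2}$. Let $T\to\infty$, and then let $\nabla v\to\psi$. ∎

## 3. Estimates of approximate correctors

Fix $T=\varepsilon^{-1}\ge1$ and put $\delta=2\Theta_1(T)\le C$. If $\delta=0$, uniform continuity forces $A$ to be constant, and the estimates of this section and the next are trivial. We therefore assume $\delta>0$.

Call $\tau$ an *almost period* if $\|D_\tau A^\varepsilon\|_{L^\infty}\le\delta$. Then
$$
\text{every open ball of radius }\delta\text{ contains an almost period.}\tag{3.1}
$$
To see this, choose $R$ with $\rho(R)+\varepsilon R<\delta$. Given $x$, there is $z$ with $|z|\le R$ and $\|A(\cdot+x/\varepsilon)-A(\cdot+z)\|_{L^\infty}<\delta$. Take $\tau=x-\varepsilon z$.

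Use Lemma 2.1 to define $S,E\in H^1_{\rm ul}$ by
$$
(1-\Delta)S_{kij}=\partial_kQ_{ij}-\partial_iQ_{kj},\qquad
(1-\Delta)E_{ij}=Q_{ij}-\widehat a_{T,ij}-\partial_i\phi_j,
$$
where $(\widehat a_{T,ij})=\widehat A_T=\langle Q\rangle$. Then
$$
S_{kij}=-S_{ikj},\qquad Q_{ij}-\widehat a_{T,ij}=E_{ij}-\partial_kS_{kij}.\tag{3.2}
$$
Indeed, by (2.1) both identities hold after applying $1-\Delta$, which is injective on tempered distributions.

Put $Y=(\phi,S,E)$. Each of $\phi$, $S$ and $E-(Q-\widehat A_T)$ is the divergence of a field in $L^2_{\rm ul}$. Thus (2.2), (2.3) and Lemma 2.1 give
$$
\langle Y\rangle=0,\qquad\|Y\|_{H^1_{\rm ul}}\le C,\qquad\|D_\tau Y\|_{H^1_{\rm ul}}\le C\delta\ \text{ for every almost period }\tau.\tag{3.3}
$$
The next theorem, which is the main step, uses only (3.1) and (3.3).

**Theorem 3.1.** *We have*
$$
\|Y\|_{L^2_{\rm ul}}\le C\delta.\tag{3.4}
$$
*Furthermore, there is a function $\overline Y$ such that*
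$$
\|Y-\overline Y\|_{H^1_{\rm ul}}\le C\delta,\qquad\sup_{x\in\mathbb R^d}\big\{[\overline Y]_{x,\delta}+\delta[\nabla\overline Y]_{x,\delta}\big\}\le C\delta.\tag{3.5}
$$

*Proof.* Given $y\in\mathbb R^d$, choose an almost period $\tau\in B(y,\delta)$. Then
$$
\|D_yY\|_{L^2_{\rm ul}}\le\|D_\tau Y\|_{L^2_{\rm ul}}+|y-\tau|\,\|\nabla Y\|_{L^2_{\rm ul}}\le C\delta.
$$
The average of $D_yY$ over $y\in B(0,L)$ converges pointwise to $\langle Y\rangle-Y=-Y$ as $L\to\infty$. Minkowski's inequality and Fatou's lemma give (3.4).

For each $n\in\mathbb Z^d$ with $|n|\le1/\delta$, choose an almost period $\tau_n\in B(4\delta n,\delta)$. There are $N\ge c\delta^{-d}$ of them. Set
$$
\overline Y=\frac1N\sum_nY(\cdot+\tau_n).
$$
The first bound in (3.5) follows from (3.3). For any $x$, the balls $B(x+\tau_n,\delta)$ are disjoint and lie in $B(x,4+2\delta)$. By convexity, (3.3) and (3.4),
$$
[\overline Y]_{x,\delta}^2+\delta^2[\nabla\overline Y]_{x,\delta}^2\le\frac C{N\delta^d}\int_{B(x,4+2\delta)}\big(|Y|^2+\delta^2|\nabla Y|^2\big)\le C\delta^2.\qquad∎
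$$

In a bounded Lipschitz domain we have the elementary trace inequality
$$
\int_{\Omega_t}|h|^2\le Ct\,\|h\|_{H^1(\Omega)}^2\qquad\text{for }t>0.\tag{3.6}
$$

**Lemma 3.2.** *Let $\Omega$ be a bounded Lipschitz domain, $p>d$ and $\frac1q=\frac12-\frac1p$. Then*
$$
\|Y\|_{L^q(\Omega)}\le C\delta,\qquad\delta^{-1}\|Y\|_{L^2(\Omega_\delta)}+\|\nabla Y\|_{L^2(\Omega_\delta)}\le C\delta^{1/2}.
$$
*The constant is unchanged when $\Omega$ is translated.*

*Proof.* Since $p>d$, the space $H^1$ embeds in $L^q$. This embedding, (3.5) and (3.6) give both estimates for $Y-\overline Y$.

On any ball $B$ of radius $\delta$, (3.5) and the rescaled Sobolev inequality give
$$
\int_B|\overline Y|^q\le C\delta^{q+d},\qquad\int_B\big(\delta^{-2}|\overline Y|^2+|\nabla\overline Y|^2\big)\le C\delta^d.
$$
Now cover $\Omega$ by $C\delta^{-d}$ such balls, and $\Omega_\delta$ by $C\delta^{1-d}$ of them. ∎

**Lemma 3.3.** *For $T\ge1$ we have $\kappa(T)\le CJ(T)$.*

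*Proof.* Fix $\xi$ and $\xi'$ of norm one, and let $w=\chi_T-\chi_{2T}$. Let $\chi^*$ be the approximate corrector associated with $A^*$, $\xi'$ and $2T$. Use (2.5) for $\chi^*$ with test function $w$, and then for $\chi_T$ and $\chi_{2T}$ with test function $\chi^*$. This gives
$$
\begin{aligned}
\xi'\cdot(\widehat A_T-\widehat A_{2T})\xi=\langle A^*\xi'\cdot\nabla w\rangle
&=-\langle A\nabla w\cdot\nabla\chi^*\rangle-(2T)^{-2}\langle w\cdot\chi^*\rangle\\
&=\tfrac34T^{-2}\langle\chi_T\cdot\chi^*\rangle.
\end{aligned}
$$
By (3.4), both $\|\chi_T\|_{B^2}$ and $\|\chi^*\|_{B^2}$ are at most $CT\Theta_1(T)$. Hence
$$
|\widehat A_T-\widehat A_{2T}|\le C[\Theta_1(T)]^2\le C\int_{T/2}^T[\Theta_1(r)]^2\,\frac{dr}r.
$$
Sum this over $T,2T,4T,\dots$ and use Lemma 2.2. ∎

## 4. Convergence rates in $H^1$

We can now argue as in the periodic case. In this section $\Omega$ is a bounded Lipschitz domain, $p>d$ and $\kappa=\kappa(T)$. Recall that $\|\nabla v\|_{L^\infty(\Omega)}\le C\|v\|_{W^{2,p}(\Omega)}$.

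**Lemma 4.1.** *If $v\in W^{2,p}(\Omega)$, then $\|\phi\nabla v\|_{H^1(\Omega)}\le C\|v\|_{W^{2,p}(\Omega)}$ and*
$$
\|\mathcal L_\varepsilon(v+\phi\nabla v)-\mathcal L_0v\|_{H^{-1}(\Omega)}\le C(\delta+\kappa)\|v\|_{W^{2,p}(\Omega)}.
$$
*The constant is unchanged when $\Omega$ is translated.*

*Proof.* Lemma 3.2 and Hölder's inequality give
$$
\big\|\,|Y|\,(|\nabla v|+|\nabla^2v|)\big\|_{L^2(\Omega)}\le C\delta\|v\|_{W^{2,p}(\Omega)}.\tag{4.1}
$$
Together with (2.2), this proves the first assertion. By (2.1) and (3.2), the $i$th component of $A^\varepsilon\nabla(v+\phi_j\partial_jv)-\widehat A\nabla v$ is
$$
(E_{ij}+\widehat a_{T,ij}-\widehat a_{ij})\partial_jv+(a^\varepsilon_{ik}\phi_j+S_{kij})\partial_k\partial_jv-\partial_k(S_{kij}\partial_jv).
$$
The last term is divergence free, because $S_{kij}=-S_{ikj}$. The other terms have $L^2$ norm at most $C(\delta+\kappa)\|v\|_{W^{2,p}(\Omega)}$ by (4.1). ∎

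**Theorem 4.2.** *Let $u_\varepsilon$ and $u_0$ solve (1.2), with $u_0\in W^{2,p}(\Omega)$. Then*
$$
\|u_\varepsilon-u_0-\phi\nabla u_0\|_{H^1(\Omega)}\le C(\delta^{1/2}+\kappa)\|u_0\|_{W^{2,p}(\Omega)}.
$$

*Proof.* Normalize $\|u_0\|_{W^{2,p}(\Omega)}=1$. The function $Z=(1-d_\Omega/\delta)_+\,\phi\nabla u_0$ vanishes outside $\Omega_\delta$ and has the same trace as $\phi\nabla u_0$. By Lemma 3.2 and (4.1),
$$
\|Z\|_{L^2(\Omega)}\le C\delta,\qquad\|Z\|_{H^1(\Omega)}\le C\delta^{1/2}.\tag{4.2}
$$
Let $z\in Z+H_0^1(\Omega)$ solve $\mathcal L_\varepsilon z=0$. The energy inequality gives $\|z\|_{H^1(\Omega)}\le C\delta^{1/2}$.

The function $w=u_\varepsilon-u_0-\phi\nabla u_0+z$ belongs to $H^1_0(\Omega)$, and $\mathcal L_\varepsilon w=\mathcal L_0u_0-\mathcal L_\varepsilon(u_0+\phi\nabla u_0)$. By Lemma 4.1,
$$
\|u_\varepsilon-u_0-\phi\nabla u_0+z\|_{H^1(\Omega)}\le C(\delta+\kappa).\tag{4.3}
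$$
The triangle inequality finishes the proof. ∎

Theorem 4.2 and Lemma 3.3 prove (1.5).

## 5. Uniform Morrey estimates and proof of Theorems 1.1 and 1.2

From now on $\Omega$ is a bounded $C^1$ domain of diameter $r_0$. For $\varepsilon>0$ and $f\in L^2_{\rm loc}(\mathbb R^d)$ we consider the problem
$$
u\in H_0^1(\Omega),\qquad\mathcal L_\varepsilon u=\operatorname{div}f\ \text{ in }\Omega.\tag{5.1}
$$
Functions in $H^1_0(\Omega)$ are extended by zero, so that interior and boundary balls can be treated together. Write $B_r=B(0,r)$.

We need the classical Lipschitz estimate for constant coefficients [5]. Let $\Pi$ be an open half-space or $\mathbb R^d$. Suppose that $u\in H^1(B_{1/2})$ vanishes outside $\Pi$ and that $\operatorname{div}(a\nabla u)=0$ in $B_{1/2}\cap\Pi$, where $a$ is constant and $a\xi\cdot\xi\ge\mu|\xi|^2$. Then
$$
\|\nabla u\|_{L^\infty(B_{1/4})}\le C(d,m,\mu,|a|)\,\|u\|_{H^1(B_{1/2})}.\tag{5.2}
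$$

**Lemma 5.1.** *There is a constant $C_0$, depending only on $A$, with the following property. For each $\theta\in(0,1/8)$ there is $K=K(\theta,A,\Omega)>1$ such that every solution of (5.1) satisfies*
$$
[\nabla u]_{x,\theta r}\le C_0[\nabla u]_{x,r}+K[f]_{x,r}
$$
*whenever $x\in\Omega$, $0<r\le1/K$ and $\varepsilon/r\notin(1/K,K)$.*

*Proof.* The constant $C_0$ is chosen at the end. Suppose that the assertion fails for every $K=\ell\in\mathbb N$, with parameters $x_\ell$, $r_\ell$, $\varepsilon_\ell$. Rescale $B(x_\ell,r_\ell)$ to $B_1$ and normalize. We obtain $u_\ell\in H^1_0(\Omega^\ell)$, where $\Omega^\ell=(\Omega-x_\ell)/r_\ell$, such that
$$
-\operatorname{div}(A_\ell\nabla u_\ell)=\operatorname{div}f_\ell\ \text{ in }\Omega^\ell,\qquad[\nabla u_\ell]_{0,1}=1,\qquad[\nabla u_\ell]_{0,\theta}>C_0+\ell[f_\ell]_{0,1}.
$$
Here $A_\ell(y)=A((x_\ell+r_\ell y)/\varepsilon_\ell)$. Since $[\nabla u_\ell]_{0,\theta}\le\theta^{-d/2}$, we have $f_\ell\to0$ in $L^2(B_1)$. We pass to subsequences freely.

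If $B_{1/2}\subset\Omega^\ell$ for all $\ell$, put $\Pi=\mathbb R^d$ and subtract from $u_\ell$ its average over $B_1$. Otherwise we may assume that every $\partial\Omega^\ell$ meets $B_{1/2}$. Since $\Omega$ is $C^1$ and $r_\ell\to0$, the domains $\Omega^\ell$ then converge locally to a half-space $\Pi$, and the $u_\ell$ vanish on a fixed ball of radius $1/8$ inside $B_1$.

In both cases Poincaré's inequality gives $\|u_\ell\|_{H^1(B_1)}\le C(d)$. Thus $u_\ell\to u$ weakly in $H^1(B_1)$ and strongly in $L^2(B_1)$, and $u=0$ outside $\Pi$.

We claim that $u$ solves a constant-coefficient system in $B_{1/2}\cap\Pi$, with ellipticity bounds depending only on $A$. If $\varepsilon_\ell/r_\ell\to\infty$, this holds because a subsequence of $A_\ell$ converges uniformly on $B_1$ to a constant.

Suppose instead that $\varepsilon_\ell/r_\ell\to0$, and let $v\in C_0^\infty(B_{1/2}\cap\Pi)$. Apply Lemma 4.1 to $A^*$ on translates of $B_1$. It provides functions $v_\ell$, bounded in $H^1$ and supported in $\operatorname{supp}v$, such that
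$$
\operatorname{div}\big(A_\ell^*\nabla v_\ell-\widehat{A^*}\nabla v\big)\to0\quad\text{in }H^{-1}(B_1).
$$
Test this with $u_\ell$ times a cut-off equal to one on $B_{1/2}$. We get
$$
\int\widehat{A^*}\nabla v\cdot\nabla u=\lim\int A_\ell\nabla u_\ell\cdot\nabla v_\ell=-\lim\int f_\ell\cdot\nabla v_\ell=0,
$$
which proves the claim.

By (5.2), $|\nabla u|\le C$ on $B_{1/4}$. Put $b=u(0)$ if $\overline{B_{2\theta}}\subset\Pi$, and $b=0$ otherwise. In the second case $u$ vanishes at a point of $\overline{B_{2\theta}}$. Thus in both cases $|u-b|\le C\theta$ on $B_{2\theta}$. Also, for large $\ell$, any cut-off of $u_\ell-b$ supported in $B_{2\theta}$ lies in $H_0^1(\Omega^\ell)$. Caccioppoli's inequality therefore gives
$$
\limsup_{\ell\to\infty}\,[\nabla u_\ell]_{0,\theta}\le C\theta^{-1}[u-b]_{0,2\theta}\le C_1,
$$
where $C_1$ depends only on $A$. This is a contradiction if $C_0=C_1+1$. ∎

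**Theorem 5.2.** *Let $0<\lambda<1$, and let $u$ solve (5.1). For $x\in\Omega$ and $0<r\le R\le r_0$,*
$$
r^\lambda[\nabla u]_{x,r}\le CR^\lambda[\nabla u]_{x,R}+C\sup_{0<t\le R}t^\lambda[f]_{x,t}.\tag{5.3}
$$
*In particular,*
$$
r^\lambda[\nabla u]_{x,r}\le C\sup_{0<t\le r_0}t^\lambda[f]_{x,t}.\tag{5.4}
$$

*Proof.* Choose $\theta\in(0,1/8)$ with $C_0\theta^\lambda\le1/2$. Let $M$ be the supremum in (5.3), and put $t_j=\theta^jR$ and $e_j=t_j^\lambda[\nabla u]_{x,t_j}$. Lemma 5.1 gives
$$
e_{j+1}\le\tfrac12e_j+KM\qquad\text{unless }t_j\in(1/K,r_0]\cup(\varepsilon/K,K\varepsilon).
$$
The number of exceptional indices is bounded independently of $\varepsilon$ and $R$, and for them $e_{j+1}\le\theta^{-d/2}e_j$. Thus $\max\{e_j,2KM\}$ increases a bounded number of times, each time by a bounded factor. Taking $j$ with $t_{j+1}<r\le t_j$ proves (5.3). For (5.4), take $R=r_0$ and use the energy inequality. ∎

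We shall combine this theorem with Morrey's lemma [6, Theorem 7.19]. For $u\in H_0^1(\Omega)$ and $0<s<1$, that lemma gives
$$
\|u\|_{C^s(\mathbb R^d)}\le C\sup_{x\in\Omega,\ 0<r\le r_0}r^{1-s-d}\int_{B(x,r)}|\nabla u|.\tag{5.5}
$$
Centers in $\Omega$ suffice, because a ball meeting $\Omega$ lies in a ball of twice the radius centered in $\Omega$.

**Proof of Theorem 1.1.** Normalize $\|u_0\|_{W^{2,p}(\Omega)}=1$, and put
$$
\omega(\varepsilon)=\sup_{T\ge1/\varepsilon}\big\{[\Theta_1(T)]^{1/2}+\kappa(T)\big\}.
$$
This function is bounded and nondecreasing, and depends only on $A$. By Lemma 2.2, $\omega(0+)=0$. Theorem 4.2 bounds the $H^1$ error by $C\omega(\varepsilon)$. By (4.1), it also shows that $u=u_\varepsilon-u_0$ satisfies $\|u\|_{L^2}\le C\omega(\varepsilon)$.

The function $u$ solves (5.1) with the bounded field $f=\mathbf 1_\Omega(A^\varepsilon-\widehat A)\nabla u_0$. Let $s=(1+\sigma)/2$. By (5.4) with $\lambda=1-s$ and by (5.5), $\|u\|_{C^s}\le C$. Interpolation gives
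$$
\|u\|_{C^\sigma}\le C\|u\|_{L^2}^\nu\|u\|_{C^s}^{1-\nu}\le C[\omega(\varepsilon)]^\nu,\qquad\nu=\frac{s-\sigma}{s+d/2}.
$$
Since $\omega\le C\omega^\nu$, we may take $\eta=\omega^\nu$. ∎

**Proof of Theorem 1.2.** Only (1.4) remains. We keep the normalization and the functions $Z$, $z$ from the proof of Theorem 4.2, and put $G=z-Z\in H^1_0(\Omega)$. By (4.1)–(4.3) and Lemma 3.3, it suffices to prove $\|G\|_{L^2}\le C\delta^\sigma$. We may assume $0<\delta\le r_0$, since $\|G\|_{L^2}\le C\delta^{1/2}$.

Cutting off the gradient of the Newtonian potential of $G$, we write $G=\operatorname{div}h$ in $\Omega$ with $\|h\|_{H^1(\mathbb R^d)}\le C\|G\|_{L^2}$. Let $v\in H_0^1(\Omega)$ solve $\mathcal L_\varepsilon^*v=G$. Since $\mathcal L_\varepsilon z=0$, (4.2) gives
$$
\|G\|_{L^2}^2=\int_\Omega A^\varepsilon\nabla G\cdot\nabla v=-\int_{\Omega_\delta}A^\varepsilon\nabla Z\cdot\nabla v\le C\delta^{1/2}\|\nabla v\|_{L^2(\Omega_\delta)}.\tag{5.6}
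$$
Let $\lambda=1-\sigma$. By (5.4) for $A^*$,
$$
\delta^{2\lambda}[\nabla v]_{x,\delta}^2\le C\int_{|y|<r_0}|y|^{2\lambda-d}\,|h(x+y)|^2\,dy\qquad\text{for }x\in\Omega.
$$
Integrate over $x\in\Omega_{2\delta}$. On the left, use $|B(y,\delta)\cap\Omega_{2\delta}|\ge c\delta^d$ for $y\in\Omega_\delta$. On the right, apply (3.6) to $h(\cdot+y)$. The result is
$$
\|\nabla v\|^2_{L^2(\Omega_\delta)}\le C\delta^{1-2\lambda}\|G\|^2_{L^2}.
$$
With (5.6), this gives $\|G\|_{L^2}\le C\delta^{1-\lambda}=C\delta^\sigma$. ∎

## 6. Uniform Hölder estimates and proof of Theorem 1.4

Theorem 5.2 already handles the term $\operatorname{div}f$. The first lemma below puts $F$ in that form, and the second will handle the boundary data.

**Lemma 6.1.** *Let $0<\sigma<1$. Suppose that $F$ has compact support and that $\int_{B(x,r)}|F|\le r^{d-2+\sigma}$ for every ball. Then $F=\operatorname{div}f_1$, where $[f_1]_{x,r}\le Cr^{\sigma-1}$ for every ball.*

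*Proof.* Let $f_1$ be the gradient of the Newtonian potential of $F$, so that
$$
|f_1(y)|\le C\int|F(z)|\,|y-z|^{1-d}\,dz.
$$
Summing over dyadic annuli shows that the region $|y-z|\ge r$ contributes at most $Cr^{\sigma-1}$. By the Cauchy–Schwarz inequality, the square of the remaining integral is at most
$$
\int_{B(y,r)}\frac{|F(z)|\,dz}{|y-z|^{d-2+\sigma/2}}\ \int_{B(y,r)}\frac{|F(z)|\,dz}{|y-z|^{d-\sigma/2}}.
$$
The first factor is at most $Cr^{\sigma/2}$, again by a dyadic sum. The integral of the second over $y\in B(x,r)$ is at most $Cr^{\sigma/2}\int_{B(x,2r)}|F|$. Hence $\int_{B(x,r)}|f_1|^2\le Cr^{d-2+2\sigma}$. ∎

If $u$ solves (5.1) and $v\in H_0^1(\Omega)$ solves $\mathcal L_\varepsilon^*v=\operatorname{div}h$, then testing each equation with the other solution gives
$$
\int f\cdot\nabla v=\int h\cdot\nabla u.\tag{6.1}
$$

**Lemma 6.2.** *Let $0<\lambda<1$, $x\in\Omega$ and $0<r\le r_0$. Suppose that $v\in H^1_0(\Omega)$ solves $\mathcal L_\varepsilon^*v=\operatorname{div}h$ with $|h|\le\mathbf 1_{B(x,r)}$. Then, for $y\in\Omega$ and $0<s\le r$,*
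$$
[\nabla v]_{y,s}\le C\Big(\frac rs\Big)^\lambda\Big(1+\frac{|x-y|}r\Big)^{2\lambda-d}.
$$

*Proof.* If $|x-y|\le2r$, this follows from (5.4), since $[h]_{y,t}\le\min\{1,(r/t)^{d/2}\}$.

Otherwise put $R=|x-y|/2>r$, and let $u$ solve (5.1) with $f=\mathbf 1_{B(y,R)}\nabla v$. This field vanishes on $B(x,R)$. Using (6.1), (5.3) and the energy inequality in turn, we obtain
$$
\int_{B(y,R)}|\nabla v|^2\le Cr^d[\nabla u]_{x,r}\le Cr^d\Big(\frac Rr\Big)^\lambda[\nabla u]_{x,R}\le Cr^d\Big(\frac Rr\Big)^\lambda[\nabla v]_{y,R}.
$$
Thus $[\nabla v]_{y,R}\le C(r/R)^{d-\lambda}$. Since $h=0$ on $B(y,R)$, (5.3) gives $[\nabla v]_{y,s}\le C(R/s)^\lambda[\nabla v]_{y,R}$, and the lemma follows. ∎

**Proof of Theorem 1.4.** We may assume that the expression in braces in (1.6) equals one. Extend $F$ and $f$ by zero. If $g=0$, the theorem follows from Lemma 6.1, (5.4) with $\lambda=1-\sigma$, and (5.5). By linearity it remains to treat the case $F=0$, $f=0$.

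Let $U\in H^1(\Omega)$ be the harmonic extension of $g$. The classical estimates for harmonic functions in a $C^1$ domain, which follow from cone barriers and interior gradient bounds, give
$$
\|U\|_{C^\sigma(\overline\Omega)}\le C,\qquad|\nabla U|\le Cd_\Omega^{\,\sigma-1}.
$$
The function $u=u_\varepsilon-U$ solves (5.1) with $\mathbf 1_\Omega A^\varepsilon\nabla U$ in place of $f$.

Fix $x\in\Omega$ and $0<r\le r_0$. Let $v$ be as in Lemma 6.2, with $h$ chosen so that $h\cdot\nabla u=|\nabla u|$ on $B(x,r)$. Put $s(y)=\frac12\min\{r,d_\Omega(y)\}$. By (6.1) and Fubini's theorem,
$$
\int_{B(x,r)}|\nabla u|\le C\int_\Omega d_\Omega^{\,\sigma-1}|\nabla v|\le C\int_\Omega d_\Omega(y)^{\sigma-1}[\nabla v]_{y,s(y)}\,dy.
$$
For the last step, note that if $|y-z|<s(z)/2$, then $z\in B(y,s(y))$, $s(y)\approx s(z)$ and $d_\Omega(y)\approx d_\Omega(z)$.

Choose $0<\lambda<\min\{\sigma,(1-\sigma)/2\}$. In a Lipschitz domain, $\int_{\Omega(x,t)}d_\Omega^{-a}\le Ct^{d-a}$ for $0\le a<1$ and $t>0$. We use this with $a=1-\sigma$ and with $a=1-\sigma+\lambda$. Lemma 6.2 then yields
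$$
\begin{aligned}
\int_{B(x,r)}|\nabla u|
&\le C\sum_{k\ge0}2^{k(2\lambda-d)}\int_{\Omega(x,2^kr)}\big(d_\Omega^{\,\sigma-1}+r^\lambda d_\Omega^{\,\sigma-1-\lambda}\big)\\
&\le Cr^{d-1+\sigma}\sum_{k\ge0}2^{k(2\lambda+\sigma-1)}\le Cr^{d-1+\sigma}.
\end{aligned}
$$
By (5.5), $\|u\|_{C^\sigma}\le C$. Together with the bound for $U$, this proves (1.6). ∎

## References

[1] S. Armstrong, A. Gloria and T. Kuusi, *Bounded correctors in almost periodic homogenization*, arXiv:1509.08390.

[2] S. Armstrong and Z. Shen, *Lipschitz estimates in almost-periodic homogenization*, arXiv:1409.2094.

[3] S. Armstrong and C. Smart, *Quantitative stochastic homogenization of convex integral functionals*, Ann. Sci. Éc. Norm. Supér. 49 (2016).

[4] M. Avellaneda and F. Lin, *Compactness methods in the theory of homogenization*, Comm. Pure Appl. Math. 40 (1987), 803–847.

[5] M. Giaquinta and L. Martinazzi, *An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs*, 2nd ed., Edizioni della Normale, 2012.

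[6] D. Gilbarg and N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[7] A. Gloria and F. Otto, *An optimal error estimate in stochastic homogenization of discrete elliptic equations*, Ann. Appl. Probab. 22 (2012), 1–28.

[8] A. Gloria and F. Otto, *The corrector in stochastic homogenization: optimal rates, stochastic integrability, and fluctuations*, arXiv:1510.08290.

[9] G. Griso, *Interior error estimate for periodic homogenization*, Anal. Appl. 4 (2006); arXiv:1109.1908.

[10] V. Jikov, S. Kozlov and O. Oleinik, *Homogenization of Differential Operators and Integral Functionals*, Springer, 1994.

[11] S. Kozlov, *Averaging differential operators with almost periodic, rapidly oscillating coefficients*, Math. USSR-Sb. 35 (1979).

[12] W. Niu, Y. Wang, Y. Xu and J. Zhuge, *Quantitative estimates in quasiperiodic elliptic homogenization with arbitrary frequencies*, arXiv:2611.39294.

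[13] G. Papanicolaou and S. R. S. Varadhan, *Boundary value problems with rapidly oscillating random coefficients*, in Random Fields (Esztergom, 1979), North-Holland, 1981.

[14] A. Pozhidaev and V. Yurinskii, *On the error of averaging of symmetric elliptic systems*, Math. USSR-Izv. 35 (1990).

[15] Z. Shen, *Convergence rates and Hölder estimates in almost-periodic homogenization of elliptic systems*, Anal. PDE 8 (2015), 1565–1601; arXiv:1404.5846.

[16] Z. Shen and J. Zhuge, *Approximate correctors and convergence rates in almost-periodic homogenization*, arXiv:1603.03139.

[17] T. Suslina, *Homogenization of the Dirichlet problem for elliptic systems: $L_2$-operator error estimates*, Mathematika 59 (2013).

[18] J. Zhuge, *Uniform boundary regularity in almost-periodic homogenization*, arXiv:1606.04629.
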